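\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{The Kim Critical-State Model for Superconductors\\ in Transverse and Axially Symmetric Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the critical current density of a type-II superconductor depends on the magnetic field, as in the Kim model, its magnetization is governed by an evolutionary quasi-variational inequality. Prigozhin derived this inequality in 1996 for two-dimensional and axially symmetric configurations. Its solvability has remained open, except for a cylinder in a parallel field and for the field-independent case. We prove existence and uniqueness for a cylinder of arbitrary cross-section carrying any subcritical transport current in a transverse field, and for an arbitrary body of revolution in an axial field. The critical current density may be any bounded positive Lipschitz function of the field, with no restriction on its Lipschitz constant. The electric field is bounded, and the implicit Euler approximation converges. We also prove existence for an infinitely thin strip, where the constraint depends on the Hilbert transform of the current and compactness is lost.
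\end{abstract}

\noindent{\bf Key words.} Quasi-variational inequalities; superconductivity; Kim model; mixed formulation; maximum principle; existence; uniqueness.

\section{Introduction}

Let a long type-II superconducting cylinder, with cross-section $\Om\subset\R^2$, carry a transport current $I(t)$ in a uniform external magnetic field perpendicular to its axis. The current density $j$ and the electric field $e$ are directed along the axis, and the magnetic field is $(\partial_2u,-\partial_1u)$ for a scalar potential $u$. With unit permeability and no displacement current, Maxwell's equations reduce to
\begin{equation}\label{maxwell}
u=A_t(j)+c(t),\qquad e=-\partial_tu,\qquad \int_\Om j\,dx=I(t),
\end{equation}
where
\[
A_t(j):=G*j+b(t)\cdot x,\qquad G(x):=-\tfrac1{2\pi}\log|x|.
\]
The given vector $b(t)$ is the external field turned through a right angle. The unknown $-c'(t)$ is the voltage per unit length that drives the current. If $\Om$ has several components, they are connected in parallel.

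In the critical state the current density is limited by a critical value, and it attains this value, with the sign of $e$, wherever $e\neq0$:
\begin{equation}\label{law}
|j|\le M_t(j),\qquad e\,j=M_t(j)\,|e|,\qquad\mbox{where}\quad M_t(j):=J(\cdot,\nabla A_t(j)).
\end{equation}
Bean \cite{Bean} took $J$ to be constant. Kim, Hempstead and Strnad \cite{KHS} found that it depends on the field, and their law is $J(x,p)=J_1/(1+|p|/H_0)$. Set
\[
K_t(j):=\Bigl\{\varphi\in L^\infty(\Om):\ |\varphi|\le M_t(j),\ \ \int_\Om\varphi\,dx=I(t)\Bigr\}.
\]
Eliminating $e$ and $c$ from \eqref{maxwell} and \eqref{law} leads to the quasi-variational inequality
\begin{equation}\label{qvi}
j\in K_t(j),\qquad \int_\Om\partial_t[A_t(j)]\,(\varphi-j)\,dx\ge0\qquad\forall\,\varphi\in K_t(j).
\end{equation}
A similar inequality describes a body of revolution in an axial field.

These formulations are due to Prigozhin \cite{P96,P97}, who proved existence and uniqueness when $J$ does not depend on the field; see Elliott, Kay and Styles \cite{EKS} for the numerical analysis of that case. For field-dependent $J$, existence is known for a cylinder in a \emph{parallel} field, where the constraint has the form $|\nabla h|\le J(h)$ with $h$ scalar; see Rodrigues and Santos \cite{RS00}, and Barrett and Prigozhin \cite{BP10}. Constraints on the curl have been treated in stationary problems, and in evolution problems whose threshold depends on the solution through a regularizing nonlocal operator; see Miranda, Rodrigues and Santos \cite{MRS} and the survey \cite{RS19}. Yousept \cite{Y} proved well-posedness for the different, hyperbolic, model in which the displacement current is kept. For thin films, existence was proved for field-independent $J$ by Barrett and Prigozhin \cite{BP14}, while the Kim model for a thin strip was studied numerically by McDonald and Clem \cite{MC}. To our knowledge, neither existence nor uniqueness has been established for \eqref{qvi} or for its axially symmetric version.

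The difficulty lies in the regularity in time. The energy balance bounds $e$ only in $L^1$, which does not exclude jumps of the solution. Differentiating the constraint gives $\|\nabla e\|_{L^2}\le C L\|e\|_{L^2}+C$, where $L$ is the Lipschitz constant of $J$, and this estimate closes only for small $L$.

Our starting point is the treatment of growing sandpiles by Barrett and Prigozhin \cite{BP13}. They keep the dual variable in a mixed formulation, so that the solution-dependent threshold appears only as a weight, which converges uniformly. They bound the dual variable at every time level by an order argument, based on the test function $w^n+[w^{n-1}-w^n]_+$. The inequality \eqref{qvi} is not order preserving in $j$, but we show that it is order preserving in the potential $u$: at a maximum of the difference of two potentials the two magnetic fields coincide, and so do the two thresholds. This gives a bound on $e$ for every $L$. Iterating the test function of \cite{BP13} produces the running maximum in time of the difference of two solutions, and yields uniqueness when $e$ is merely integrable.

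Some related ideas should be mentioned. The time step that we use, and its smoothing, are employed in computations; see Campbell \cite{Camp} and G\"om\"ory et al.\ \cite{Gom}. Increasing envelopes in time occur in the parabolic Aleksandrov estimate; see Tso \cite{Tso}. Comparison principles for viscosity solutions of scalar equations with dry friction were obtained by Courte, Dondl and Stefanelli \cite{CDS}, and Courte and Dondl \cite{CD}. Our problem has no viscous or zeroth order term and no Dirichlet boundary, and its solutions satisfy \eqref{law} only almost everywhere. For the thin strip we use perturbed test functions in the manner of Evans \cite{Ev}.

In Section \ref{sec:disc} we identify the critical transport currents, discretize in time and bound the electric field. Section \ref{sec:conv} proves existence and uniqueness for \eqref{qvi} (Theorems \ref{thm:conv} and \ref{thm:uniq}). Section \ref{sec:ax} does the same for bodies of revolution (Theorem \ref{thm:ax}). In Section \ref{sec:strip} we prove existence, though not uniqueness, for a thin strip (Theorem \ref{thm:strip}).

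We write $(\cdot,\cdot)$ for the integral of a product over $\Om$, $\Om_T:=\Om\times(0,T)$ and $[s]_+:=\max(s,0)$. The ball $B_\rho$ is centred at the origin unless a centre is shown. Currents are extended by zero outside $\Om$. The constant $C$ never depends on the time step $\tau$. Three standard facts will be used; see Theorems 9.9, 9.6 and 8.18 in Gilbarg and Trudinger \cite{GT}.

\medskip\noindent{\bf (F1)} Let $\Om$ be bounded and $j\in L^\infty(\Om)$. Then $G*j\in W^{2,s}_{\rm loc}(\R^2)$ for all $s<\infty$, $-\Delta(G*j)=j$, and $\|\nabla G*j\|_{C^{0,1/2}(\R^2)}\le C\|j\|_{L^\infty}$. Hence weak$^\star$ convergence of $j$ implies convergence of $G*j$ in $C^1$ on bounded sets. If $(j,1)=0$, then $G*j=O(|x|^{-1})$ and $\nabla G*j=O(|x|^{-2})$, and $G*j$ attains its extrema over $\R^2$ on $\overline\Om$.

\medskip\noindent{\bf (F2)} Let $D$ be a domain, $z\in W^{2,s}_{\rm loc}(D)$ with $s>2$, and $-\Delta z\le\Lambda|\nabla z|$ a.e., with $\Lambda$ locally bounded. If $z$ attains its supremum in $D$, it is constant. Consequently, if $D$ is bounded, $z\in C(\overline D)$, $z\le\kappa$ on $\partial D$, and the differential inequality holds only on $\{z>\kappa\}$, then $z\le\kappa$ in $D$.

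\medskip\noindent{\bf (F3)} Let $0\le W\in H^1(B_{4\rho})$ satisfy $-\Delta W\ge-\Lambda|\nabla W|$ weakly, with $\Lambda$ constant. If $W\ge S$ on a subset of $B_\rho$ of measure at least $\mu\rho^2$, then $W\ge\theta S$ in $B_\rho$, where $\theta\in(0,1)$ depends only on $\mu$ and $\Lambda\rho$.

\section{Time Discrete Approximation}\label{sec:disc}

Our hypotheses on the sample and the loading are as follows.

\medskip\noindent{\bf (A1)} $\Om$ is a nonempty open set with $\overline\Om\subset B_R$. The function $J:\Om\times\R^2\to(0,J_1]$ is measurable in $x$, and $|J(x,p)-J(x,p')|\le L|p-p'|$. The functions $b$ and $I$ are Lipschitz on $[0,T]$.

\medskip
The order structure comes from one observation. Let $u_1,u_2$ be potentials with currents $|j_i|\le M_i:=J(\cdot,\nabla u_i)$, and let $w=u_1-u_2$. Then
\begin{equation}\label{order}
-\Delta w=j_1-j_2\le|M_1-M_2|\le L|\nabla w|\qquad\mbox{a.e.\ on }\{j_1=-M_1\}\cup\{j_2=M_2\}.
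\end{equation}
Outside $\Om$ we have $\Delta w=0$ a.e. We let $\mathcal B:=\{\varphi\in L^2(\Om):|\varphi|\le J_1\}$.

\begin{lem}\label{lem:crit}
Suppose (A1), and fix $t$. There exist $j_\pm\in\mathcal B$ with $j_\pm=\pm M_t(j_\pm)$. The currents $I_\pm(t):=(j_\pm,1)$ do not depend on the choice of $j_\pm$, and $I_-(t)<0<I_+(t)$. Every $j$ with $|j|\le M_t(j)$ satisfies $I_-(t)\le(j,1)\le I_+(t)$.
\end{lem}

\begin{proof}
By (F1), the maps $\pm M_t:\mathcal B\to\mathcal B$ are continuous and compact, so they have fixed points by Schauder's theorem. Let $|j|\le M_t(j)$ and $w=G*(j-j_+)$. By \eqref{order}, $-\Delta w\le L|\nabla w|$ in $\R^2$. If $(j-j_+,1)>0$, then $w\to-\infty$ at infinity, which contradicts (F2). Hence $(j,1)\le(j_+,1)$. Applying this to two fixed points shows that they carry the same current. For $j_-$ use $w=G*(j_--j)$.
\end{proof}

Thus \eqref{qvi} can have a solution only if $I_-\le I\le I_+$. We assume just the strict form of this necessary condition, which always holds when $I\equiv0$.

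\medskip\noindent{\bf (A2)} $I_-(t)<I(t)<I_+(t)$ for all $t\in[0,T]$, and the initial current satisfies $j_0\in K_0(j_0)$.

\begin{lem}\label{lem:core}
Suppose (A1) and (A2). There is $m>0$ such that, whenever $t\in[0,T]$ and $j\in K_t(j)$, both $\{x\in\Om:j<M_t(j)\}$ and $\{x\in\Om:j>-M_t(j)\}$ have measure at least $m$.
\end{lem}

\begin{proof}
Suppose that $j_k\in K_{t_k}(j_k)$ and $|\{j_k<M_{t_k}(j_k)\}|\to0$. For a subsequence, $t_k\to t$ and $j_k\to j$ weakly$^\star$, and so $M_{t_k}(j_k)\to M_t(j)$ uniformly. Then $j=M_t(j)$ and $I(t)=(j,1)=I_+(t)$, contrary to (A2). The other set is treated in the same way.
\end{proof}

Let $\tau=T/N$ and $t_n=n\tau$. We approximate \eqref{maxwell} and \eqref{law} by the following mixed problem.

\medskip\noindent{\bf (Q$^\tau$)} For $n=1,\dots,N$, find $j^n\in L^\infty(\Om)$ and $c^n\in\R$ such that
\begin{equation}\label{Qtau}
(j^n,1)=I(t_n),\qquad|j^n|\le M^n,\qquad e^nj^n=M^n|e^n|\quad\mbox{a.e.\ in }\Om.
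\end{equation}
Here $u^n:=A_{t_n}(j^n)+c^n$, $M^n:=M_{t_n}(j^n)$ and $e^n:=(u^{n-1}-u^n)/\tau$, with $j^0=j_0$ and $c^0=0$.

\begin{thm}\label{thm:disc}
Suppose (A1) and (A2). Then (Q$^\tau$) has a solution, and every solution satisfies
\begin{equation}\label{stab}
\|e^n\|_{L^\infty(B_{4R})}+\|\nabla e^n\|_{L^2(B_R)}+\frac{|c^n-c^{n-1}|}{\tau}\le C,\qquad n=1,\dots,N.
\end{equation}
\end{thm}

\begin{proof}
Fix $n$, and drop the subscript $t_n$ from $A$ and $M$. Choose $c_*$ with $|u^{n-1}|+|A(\varphi)|<c_*$ on $\Om$ for all $\varphi\in\mathcal B$. For $\delta>0$, $\varphi\in\mathcal B$ and $|c|\le c_*$, put
\[
F_\delta(\varphi,c):=M(\varphi)\tanh\bigl([u^{n-1}-A(\varphi)-c]/\delta\bigr).
\]
The function $c\mapsto(F_\delta(\varphi,c),1)$ is continuous and strictly decreasing. So there is a unique $c_\delta(\varphi)\in[-c_*,c_*]$ at which it is closest to $I(t_n)$, and this point depends continuously on $A(\varphi)\in C^1(\overline{B_R})$. By (F1) and Schauder's theorem, $\varphi\mapsto F_\delta(\varphi,c_\delta(\varphi))$ has a fixed point $j_\delta\in\mathcal B$.

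Along a sequence $\delta\to0$ we have $j_\delta\to j^n$ weakly$^\star$ and $c_\delta(j_\delta)\to c^n$. As $A(j_\delta)$ and $M(j_\delta)$ converge uniformly on $\Om$, the last two relations in \eqref{Qtau} hold. If $c^n=c_*$, then $u^n>u^{n-1}$ on $\Om$, so $j^n=-M^n$ and $(j^n,1)=I_-(t_n)<I(t_n)$. But $c_\delta(j_\delta)>-c_*$ for small $\delta$, which forces $(j_\delta,1)\ge I(t_n)$, a contradiction. Likewise $c^n\ne-c_*$. Hence $c_\delta(j_\delta)$ is an interior point for small $\delta$, and $(j^n,1)=I(t_n)$.

To prove \eqref{stab}, let $w=u^n-u^{n-1}$. On $\Om\cap\{w>0\}$ we have $j^n=-M^n$, and on $\Om\cap\{w<0\}$ we have $j^n=M^n$. Therefore \eqref{order} gives
\begin{equation}\label{sub}
-w\,\Delta w\le L\,|w|\,|\nabla w|\qquad\mbox{a.e.\ in }\R^2.
\end{equation}
Multiply $-\Delta w$ by $\eta\min([w]_+/\delta,1)$, where $0\le\eta\in C_0^\infty(\R^2)$, integrate by parts and let $\delta\to0$. This shows that $-\Delta[w]_+\le L|\nabla[w]_+|$ weakly.

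Let $S:=\sup_{B_{4R}}[w]_+$. By Lemma \ref{lem:core}, $w\le0$ on a subset of $\Om$ of measure at least $m$. So (F3), applied to $W=S-[w]_+$, yields
\begin{equation}\label{inner}
\max_{\overline\Om}w\le(1-\theta)S.
\end{equation}
Next, let $\chi:=|\Om|^{-1}1_\Om$. The function
\[
w-[b(t_n)-b(t_{n-1})]\cdot x-[I(t_n)-I(t_{n-1})]\,G*\chi
\]
is a constant plus the potential of a current with zero integral. By (F1) it attains its maximum on $\overline\Om$, and so
\begin{equation}\label{outer}
\sup_{B_{4R}}w\le\max_{\overline\Om}w+C\tau.
\end{equation}
Combining \eqref{inner} and \eqref{outer} gives $S\le C\tau/\theta$. The same argument applies to $-w$, which proves the first bound in \eqref{stab}. The second follows on integrating \eqref{sub} against the square of a cut-off function. The third holds because the mean of $w$ over $\partial B_R$ equals $c^n-c^{n-1}-\frac1{2\pi}[I(t_n)-I(t_{n-1})]\log R$.
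\end{proof}

\section{Convergence and Uniqueness}\label{sec:conv}

Let $\mathcal X$ be the set of weakly$^\star$ continuous maps $j:[0,T]\to L^\infty(\Om)$ for which $\partial_t[A_t(j)]\in L^1(\Om_T)$. The continuity is only a choice of representative, since $j=-\Delta A_t(j)$ in $\Om$. The primal and mixed problems are as follows.

\medskip\noindent{\bf (P)} Find $j\in\mathcal X$ with $j(0)=j_0$, such that $j(t)\in K_t(j(t))$ for all $t$ and the inequality in \eqref{qvi} holds for a.a.\ $t$.

\medskip\noindent{\bf (Q)} Find $j\in\mathcal X$ and $c\in W^{1,1}(0,T)$ with $j(0)=j_0$ and $c(0)=0$, such that $j(t)\in K_t(j(t))$ for all $t$, and \eqref{law} holds a.e.\ in $\Om_T$ with $u$ and $e$ given by \eqref{maxwell}.

\begin{thm}\label{thm:equiv}
Suppose (A1) and (A2). Then $j$ solves (P) if and only if $\{j,c\}$ solves (Q) for some $c$.
\end{thm}

\begin{proof}
Write $v=\partial_t[A_t(j)]$ and $M=M_t(j)$. If $\{j,c\}$ solves (Q) and $\varphi\in K_t(j)$, then $(v,\varphi-j)=(M,|e|)-(e,\varphi)\ge0$.

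Conversely, let $j$ solve (P). For a.a.\ $t$ we claim that
\[
\mu(t):=\operatorname*{ess\,inf}_{\{j<M\}}v\ \ge\ \operatorname*{ess\,sup}_{\{j>-M\}}v.
\]
Otherwise there are $\delta>0$, $\kappa\in\R$ and sets $E_1\subset\{j<M-\delta,\ v<\kappa\}$ and $E_2\subset\{j>-M+\delta,\ v>\kappa\}$ of positive measure. Then $\varphi=j+s(1_{E_1}/|E_1|-1_{E_2}/|E_2|)$ violates \eqref{qvi} for small $s>0$.

The function $\mu$ is measurable, and Lemma \ref{lem:core} gives $m|\mu(t)|\le\|v(t)\|_{L^1(\Om)}$. Set $c(t)=-\int_0^t\mu$. Then $e=\mu-v$ is nonpositive where $j<M$ and nonnegative where $j>-M$, which is \eqref{law}.
\end{proof}

\subsection{Convergence of (Q$^\tau$) to (Q)}

Let $u^\tau$ and $c^\tau$ be the piecewise linear interpolants in time of $u^n$ and $c^n$. Let $u^{\tau,+}$, $j^\tau$, $e^\tau$ and $M^\tau$ equal $u^n$, $j^n$, $e^n$ and $M^n$ on $(t_{n-1},t_n]$.

\begin{thm}\label{thm:conv}
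Suppose (A1) and (A2). Every sequence $\tau\to0$ has a subsequence along which $u^\tau\to u$ in $C([0,T];C^1(\overline B))$ for every ball $B$, and $j^\tau(t)\to j(t)$ weakly$^\star$ for every $t>0$. Here $u=A_t(j)+c$ and $\{j,c\}$ solves (Q). Moreover, $c$ is Lipschitz and $e\in L^\infty(\Om_T)\cap L^\infty(0,T;H^1(\Om))$.
\end{thm}

\begin{proof}
By \eqref{stab} and (F1), along a subsequence $c^\tau\to c$ uniformly, $u^\tau\to u$ uniformly on $B_R\times[0,T]$, and $e^\tau\to e=-\partial_tu$ weakly$^\star$ in $L^\infty(\Om_T)\cap L^\infty(0,T;H^1(\Om))$.

Set $j(t):=-\Delta u(t)$ in $B_R$. Whenever $t_n\to t$ along the subsequence, the bounded currents $j^n=-\Delta u^n$ converge weakly$^\star$ to $j(t)$. By (F1), $u^n\to A_t(j(t))+c(t)$ in $C^1$ on bounded sets. Since $t$ and $t_n$ were arbitrary, this convergence is uniform in time. In particular $M^\tau\to M:=M_t(j)$ uniformly, $j\in\mathcal X$, and $j(t)\in K_t(j(t))$ for all $t$.

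For $0\le\eta\in C_0^\infty(\Om)$, \eqref{Qtau} gives
\[
\int_{\Om_T}\eta M^\tau|e^\tau|=\int_{\Om_T}\eta e^\tau j^\tau=\int_{\Om_T}\nabla u^{\tau,+}\cdot\nabla(\eta e^\tau)\ \longrightarrow\ \int_{\Om_T}\nabla u\cdot\nabla(\eta e)=\int_{\Om_T}\eta\,e\,j.
\]
As in \cite{BP13}, the uniform convergence of the weight and weak lower semicontinuity show that the limit is at least $\int_{\Om_T}\eta M|e|$. Hence $ej\ge M|e|$, and equality holds because $|j|\le M$.
\end{proof}

\subsection{Uniqueness}

The difference of two solutions satisfies \eqref{order} where it increases in time. This set is only measurable, so (F2) cannot be applied on it. The next lemma provides test functions that concentrate there.

\begin{lem}\label{lem:run}
Let $z$ be bounded and uniformly continuous on $\Om\times[s_0,s_1]$, with $\partial_tz$ integrable and $z(\cdot,s_0)\le k$ for a constant $k$. Let $\xi\in L^\infty(\Om\times(s_0,s_1))$ satisfy
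\begin{equation}\label{sign}
\xi\le0\qquad\mbox{a.e.\ on }\{z\ge k,\ \partial_tz>0\}.
\end{equation}
Divide $(s_0,s_1)$ into $N$ equal intervals, and let $z_i$ and $\xi_i$ be the time averages over the $i$-th interval. Define
\begin{equation}\label{Y}
Y_0:=k,\qquad Y_i:=Y_{i-1}+[z_i-Y_{i-1}]_+,\qquad i=1,\dots,N.
\end{equation}
Then $\limsup_{N\to\infty}\sum_{i=1}^N(\xi_i,Y_i-Y_{i-1})\le0$.
\end{lem}

\begin{proof}
Let $Y^N$ be the piecewise linear interpolant of the $Y_i$, and let $\xi^N$ equal $\xi_i$ on the $i$-th interval. The sum is then $\iint\xi^N\partial_tY^N$. By uniform continuity, $Y^N$ converges uniformly to
\[
Y(x,t):=\max\Bigl(k,\ \max_{s_0\le s\le t}z(x,s)\Bigr).
\]
Put $z_0=z(\cdot,s_0)$. As $Y_{i-1}\ge z_{i-1}$, we have $0\le Y_i-Y_{i-1}\le|z_i-z_{i-1}|$. This is at most the integral of $|\partial_tz|$ over the $i$-th interval and its predecessor, if there is one. So $\partial_tY^N$ is dominated by a sequence that converges in $L^1$. It is therefore equi-integrable, and converges weakly in $L^1$ to $\partial_tY$. The functions $\xi^N$ are uniformly bounded and converge to $\xi$ in measure. Hence the sum tends to $\iint\xi\,\partial_tY$.

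For a.a.\ $x$, both $z(x,\cdot)$ and $Y(x,\cdot)$ are absolutely continuous. The latter is nondecreasing and is locally constant where $Y>z$, while $\partial_tY=\partial_tz$ a.e.\ where $Y=z$. So $\partial_tY$ is nonnegative and vanishes a.e.\ outside the set in \eqref{sign}. Thus $\iint\xi\,\partial_tY\le0$.
\end{proof}

\begin{thm}\label{thm:uniq}
Suppose (A1) and (A2). Let $u_1$ and $u_2$ be the potentials of two solutions of (Q), with the same $b$ and $I$ and possibly different initial currents. Then $\osc_{\Om}(u_1-u_2)(\cdot,t)$ is nonincreasing in $t$.

In particular, (P) has exactly one solution, and $j^\tau$ and $\nabla u^\tau$ converge without passing to a subsequence. If $\Om$ is connected, then $c$ and $e$ are unique too, and the whole family $u^\tau$ converges.
\end{thm}

\begin{proof}
Let $w=u_1-u_2$. As $(j_1-j_2,1)=0$, (F1) shows that $w$ is bounded and uniformly continuous on $\R^2\times[0,T]$, that $\nabla w=O(|x|^{-2})$, and that the extrema of $w(\cdot,t)$ are attained on $\overline\Om$. Where $\partial_tw>0$ in $\Om_T$ we have $e_1<e_2$, so either $e_1<0$ or $e_2>0$. By \eqref{law} and \eqref{order},
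\begin{equation}\label{wsub}
-\Delta w\le L|\nabla w|\qquad\mbox{a.e.\ on }\Om_T\cap\{\partial_tw>0\}.
\end{equation}

Suppose that $w(\cdot,s_0)$ is not constant, with $s_0<T$. Then there are a ball $B=B_\rho(x_0)$, a time $s_1>s_0$ and $\gamma>0$ such that $w\le\sup w(\cdot,s_0)-\gamma$ on $B\times[s_0,s_1]$. We claim that
\begin{equation}\label{claim}
\sup w(\cdot,t)\le\sup w(\cdot,s_0)\qquad\mbox{for all }t\in[s_0,s_1].
\end{equation}

Let $\psi(x)=\exp(-\lambda|x-x_0|^2)$ with $2\lambda>2\rho^{-2}+L\rho^{-1}$. Then $\Delta\psi-L|\nabla\psi|$ is positive outside $B$, and is at least some $\kappa>0$ on $\Om\setminus B$. For $0<\delta<\gamma$ set
\[
z:=w+\delta\psi,\qquad\xi:=-\Delta z,\qquad Z:=\sup_{\R^2\times[s_0,s_1]}z.
\]
Suppose that $Z>\sup z(\cdot,s_0)$, and take a level $k$ strictly between these numbers. Then $z<k$ on $B\times[s_0,s_1]$.

By (F1), $z(x+h,t)\ge z(x,t)+h\cdot\nabla z(x,t)-C|h|^{3/2}$. Choosing $h$ along $\nabla z$ with $|h|=(Z-k)^{2/3}$ gives
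\begin{equation}\label{flat}
|\nabla z|\le C(Z-k)^{1/3}\qquad\mbox{on }\{z\ge k\}.
\end{equation}
Hence, by \eqref{wsub}, at a.a.\ points of $\Om\times(s_0,s_1)$ where $z\ge k$ and $\partial_tz>0$,
\[
\xi\le L|\nabla z|-\delta\,(\Delta\psi-L|\nabla\psi|)\le CL(Z-k)^{1/3}-\delta\kappa.
\]
We fix $k$ so close to $Z$ that \eqref{sign} holds.

Now define $Y_i$ by \eqref{Y} on the whole of $\R^2$. These functions are bounded, their gradients are $O(|x|^{-2})$, and they equal $k$ on $B$. We have $\nabla Y_i=\nabla z_i$ a.e.\ where $Y_i>Y_{i-1}$, and $\nabla(Y_i-Y_{i-1})=0$ a.e.\ elsewhere. Therefore
\begin{align}
\tfrac12\int_{\R^2}\bigl(|\nabla Y_i|^2-|\nabla Y_{i-1}|^2\bigr)
&\le\int_{\R^2}\nabla z_i\cdot\nabla(Y_i-Y_{i-1})\nonumber\\
&=\int_{\R^2}\xi_i\,(Y_i-Y_{i-1})\le(\xi_i,Y_i-Y_{i-1}).\label{energy}
\end{align}
The last step uses $\xi_i=-\delta\Delta\psi\le0$ outside $\Om\cup B$.

Summing over $i$ and applying Lemma \ref{lem:run}, we find that $\nabla Y_N\to0$ in $L^2(\R^2)$. As $Y_N=k$ on $B$, it follows that $Y_N\to k$ in $L^2_{\rm loc}(\R^2)$. But $Y_N$ converges uniformly to $\max(k,\max_{[s_0,s_1]}z)$, whose supremum is $Z>k$. This contradiction shows that $Z=\sup z(\cdot,s_0)$, and \eqref{claim} follows as $\delta\to0$.

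The same argument applies to $-w$. So the continuous function $\omega(t):=\osc_\Om w(\cdot,t)$ does not exceed $\omega(s_0)$ immediately after any time $s_0$ with $\omega(s_0)>0$. If $\omega(t')<\omega(t'')$ with $t'<t''$, we get a contradiction by taking for $s_0$ the last time in $[t',t'']$ at which $\omega=\frac12[\omega(t')+\omega(t'')]$. Hence $\omega$ is nonincreasing.

If the initial currents agree, then $\omega\equiv0$ and $j_1=j_2=:j$. With Theorems \ref{thm:equiv} and \ref{thm:conv}, this gives the statements on (P), $j^\tau$ and $\nabla u^\tau$.

Finally, let $\Om$ be connected. The difference $d(t)=e_2-e_1$ does not depend on $x$, so for a.a.\ $t$ both fields lie in $H^1(\Om)$, by Theorem \ref{thm:conv}. If $d(t)>0$, then $\{0<e_2<d\}$ is a null set, because $j=M_t(j)$ and $j=-M_t(j)$ there. An $H^1$ function on a connected set cannot skip an interval of values. So either $e_2\ge d>0$ a.e.\ in $\Om$, or $e_1\le-d<0$ a.e.\ in $\Om$, and both contradict Lemma \ref{lem:core}. By symmetry $d=0$, and so $c_1=c_2$.
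\end{proof}

\section{Bodies of Revolution}\label{sec:ax}

Let $\Om$ now be the meridian section of a body of revolution, lying in the half-plane $\Pi:=\{x=(r,y):r>0\}$. The set $\Om$ may reach the axis, so balls and discs are included, as well as systems of rings. The body is placed in a uniform axial field $H(t)$, and $j$ and $e$ are the azimuthal components of the current density and the electric field.

Let $U(j)$ be $r$ times the azimuthal component of the Newtonian potential in $\R^3$ of the vector current density. The model is \eqref{law}, with
\[
u=A_t(j):=U(j)+\tfrac12H(t)\,r^2,\qquad e=-r^{-1}\partial_tu,\qquad M_t(j):=J(\cdot,r^{-1}\nabla u).
\]
The magnetic field is $r^{-1}(-\partial_yu,\partial_ru)$, and
\[
\mathcal Lu:=-r\dv(r^{-1}\nabla u)=-\Delta u+r^{-1}\partial_ru=r\,j.
\]

The Newtonian potential above lies in $W^{2,s}_{\rm loc}(\R^3)$, has a bounded H\"older continuous gradient, vanishes on the axis and is $O(|x|^{-2})$ at infinity. Hence $U(j)\in W^{2,s}_{\rm loc}(\Pi)$ and
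\begin{equation}\label{decay}
|U(j)|\le C\|j\|_{L^\infty}\min(r^2,|x|^{-1}).
\end{equation}
Also, weak$^\star$ convergence of $j$ implies uniform convergence of $U(j)$ and $r^{-1}\nabla U(j)$ on bounded sets. These facts replace (F1).

There is no constraint on the total current, so $K_t(j):=\{\varphi:|\varphi|\le M_t(j)\}$. With these definitions of $A_t$ and $K_t$ we denote problem (P) by {\bf (P$_{\rm ax}$)}. Testing with $\varphi=M_t(j)\operatorname{sign}e$ shows that it is equivalent to \eqref{law}.

\medskip\noindent{\bf (A3)} $\Om$ is a bounded open subset of $\Pi\cap\{r<R\}$, $J$ is as in (A1), $H$ is Lipschitz on $[0,T]$, and $|j_0|\le M_0(j_0)$.

\begin{thm}\label{thm:ax}
Suppose (A3), and let $C_R:=\frac12\exp((L+1)R)$. Then (P$_{\rm ax}$) has exactly one solution. It is the limit of the implicit Euler approximations, and $|e|\le C_R\,r\,\|H'\|_{L^\infty}$. The solutions with data $\{j_{0,i},H_i\}$, $i=1,2$, satisfy
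\begin{equation}\label{axstab}
|u_1-u_2|\le\sup_\Pi|U(j_{0,1}-j_{0,2})|+C_R\,r^2\max_{[0,T]}|H_1-H_2|\qquad\mbox{on }\Pi\times[0,T].
\end{equation}
\end{thm}

\begin{proof}
Define
\[
\Phi(r):=\int_0^rs\,\exp\bigl(-(L+1)\min(s,R)\bigr)\,ds.
\]
Then $r^2/(4C_R)\le\Phi\le r^2/2$. Moreover, $\mathcal L\Phi=(L+1)\Phi'$ for $r<R$, and $\mathcal L\Phi=0$ for $r>R$.

Let $w=u_1-u_2$ be the difference of two potentials with currents $|j_i|\le M_i$ and applied fields $H_i$. Let $z:=w-\kappa\Phi$ with $\kappa>2C_R|H_1-H_2|$. Then
\begin{equation}\label{zU}
z\le U(j_1-j_2)\quad\mbox{on }\Pi,\qquad\mathcal Lz\le0\quad\mbox{a.e.\ outside }\Om.
\end{equation}
On $\{j_1=-M_1\}\cup\{j_2=M_2\}$ we have $j_1-j_2\le Lr^{-1}|\nabla w|$, as in \eqref{order}. Hence on this set
\begin{equation}\label{axorder}
\mathcal Lw\le L|\nabla w|\qquad\mbox{and}\qquad\mathcal Lz\le L|\nabla z|-\kappa\Phi'.
\end{equation}

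\emph{Existence.} Consider (Q$^\tau$) with $c^n=0$, $e^n=(u^{n-1}-u^n)/(\tau r)$ and no condition on $(j^n,1)$. It is solved by the fixed point argument of Theorem \ref{thm:disc}, with $c=0$ throughout.

Take $w=u^n-u^{n-1}$ above. By \eqref{decay} and \eqref{zU}, the set $\{z\ge k\}$ is compact in $\Pi$ for every $k>0$. On it $w>0$, so $\mathcal Lz\le L|\nabla z|$ by \eqref{zU} and \eqref{axorder}. Then (F2) gives $z\le k$, and hence $z\le0$. Arguing likewise for $-w$, we obtain
\[
|u^n-u^{n-1}|\le C_R\,r^2\,|H(t_n)-H(t_{n-1})|.
\]
In addition $w\,\mathcal Lw\le L|w||\nabla w|$, so $e^n$ is bounded in $H^1_{\rm loc}(\Pi)$, uniformly in $n$ and $\tau$. The proof of Theorem \ref{thm:conv} now applies, with $\int\eta e^\tau j^\tau=\int r^{-1}\nabla u^{\tau,+}\cdot\nabla(\eta e^\tau)$. It yields a solution with the stated bound on $e$.

\emph{Stability.} Let $w$ be the difference of two solutions, and take $\kappa>2C_R\max|H_1-H_2|$. Suppose that
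\[
Z:=\sup_{\Pi\times[0,T]}z>k_0>\sup_\Pi|U(j_{0,1}-j_{0,2})|.
\]
For $k\in[k_0,Z)$ we have $z(\cdot,0)<k$. The sets $\{z(\cdot,t)\ge k\}$ all lie in one compact subset of $\Pi$, on which $\Phi'$ has a positive lower bound and near which $\nabla z$ is uniformly H\"older continuous. So \eqref{flat} holds for $k$ near $Z$. As in \eqref{wsub}, the inequalities \eqref{axorder} hold a.e.\ on $\Om_T\cap\{\partial_tz>0\}$. Hence $\xi:=r^{-1}\mathcal Lz$, which is bounded on $\Om_T$, satisfies \eqref{sign} when $k$ is close enough to $Z$.

The functions $Y_i-k$ from \eqref{Y} are supported in a fixed compact subset of $\Pi$. The computation \eqref{energy} with the weight $r^{-1}$, together with \eqref{zU}, gives
\[
\tfrac12\int_\Pi r^{-1}|\nabla Y_N|^2\le\sum_{i=1}^N(\xi_i,Y_i-Y_{i-1}).
\]
By Lemma \ref{lem:run}, $Y_N\to k$, which contradicts $Z>k$. Thus $z\le\sup_\Pi|U(j_{0,1}-j_{0,2})|$. Letting $\kappa$ decrease to its lower bound, and exchanging the two solutions, proves \eqref{axstab}. Uniqueness and the convergence of the whole family of approximations follow.
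\end{proof}

\section{Thin Strips}\label{sec:strip}

We return to the plane, and consider a strip with cross-section $\Gamma\times\{0\}$, $\Gamma:=(-1,1)$, in a perpendicular field. Now $j$ is the sheet current, $b$ is a scalar, and
\begin{equation}\label{ustrip}
u(x,t)=\int_\Gamma G(x_1-s,x_2)\,j(s,t)\,ds+b(t)\,x_1+c(t).
\end{equation}
The critical sheet current depends on the normal component of the magnetic field, which is $-p$, where
\begin{equation}\label{hilbert}
p(x_1,t):=\partial_1u(x_1,0,t)=b(t)-\frac1{2\pi}\,{\rm p.v.}\!\int_\Gamma\frac{j(s,t)}{x_1-s}\,ds.
\end{equation}
The map $j\mapsto p$ is not compact, and $p$ need not be bounded.

\medskip\noindent{\bf (Q$_0$)} Find a weakly$^\star$ continuous $j:[0,T]\to L^\infty(\Gamma)$ and a Lipschitz function $c$, both zero at $t=0$, such that $e:=-\partial_tu(\cdot,0,\cdot)\in L^\infty(\Gamma\times(0,T))$ and
\begin{equation}\label{lawstrip}
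\int_\Gamma j\,dx_1=I(t),\qquad|j|\le J(p),\qquad e\,j=J(p)\,|e|\quad\mbox{a.e.}
\end{equation}

\medskip\noindent
As in Theorem \ref{thm:equiv}, a solution of (Q$_0$) satisfies the corresponding quasi-variational inequality.

\medskip\noindent{\bf (A4)} $J:\R\to(0,J_1]$ has Lipschitz constant $L$, the functions $b$ and $I$ are Lipschitz, and $I(0)=0$. For some convex nonincreasing $J_*>0$ with $J_*(|p|)\le J(p)$ for all $p$,
\[
|I(t)|<2J_*\bigl(|b(t)|+\tfrac12J_1\bigr)\qquad\mbox{for all }t\in[0,T].
\]

\medskip\noindent
Such a minorant always exists, for example $J_*(s)=\int_s^\infty\exp(-\sigma)\min_{|p|\le\sigma}J(p)\,d\sigma$. So $I\equiv0$ is always allowed. For Kim's law one can take $J_*=J$.

We approximate the strip by the bar $\Om_\eps:=\Gamma\times(-\eps,\eps)$, with $1/\eps$ an integer. The bar has critical current density $J(\partial_1u)/(2\eps)$, applied potential $b(t)x_1$ and zero initial current. Let
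\[
g_\eps(s):=\frac{s^2}{2\eps}\quad\mbox{for }|s|\le\eps,\qquad g_\eps(s):=|s|-\frac\eps2\quad\mbox{for }|s|>\eps.
\]
Then $0\le g_\eps(s)\le|s|$ and $g_\eps''=\eps^{-1}1_{(-\eps,\eps)}$.

\begin{lem}\label{lem:thin}
Suppose (A4). Then the bar satisfies (A1) and (A2). For small $\eps$, its discrete solutions satisfy $\|e^n\|_{L^\infty(B_5)}\le C_0$, with $C_0$ independent of $\eps$ and $\tau$.
\end{lem}

\begin{proof}
For each $x_2$, convolution in $x_1$ with $\partial_1G(\cdot,x_2)$ has norm at most $\frac12$ on $L^2(\R)$. Hence, if $|j|\le J_1/(2\eps)$, the mean of $|\partial_1A_t(j)|$ over $\Om_\eps$ is at most $|b(t)|+\frac12J_1$. Jensen's inequality and (A4) give
\[
\int_{\Om_\eps}M_t(j)\,dx\ge|I(t)|+\gamma,
\]
with $\gamma>0$ independent of $\eps$ and $t$. This implies (A2). It also shows that the two sets in Lemma \ref{lem:core} have measure at least $\mu|\Om_\eps|$, where $\mu:=\gamma/(4J_1)$.

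Let $w=u^n-u^{n-1}$, $S=\sup_{B_5}[w]_+$ and $W=S-[w]_+$. As in \eqref{sub},
\begin{equation}\label{thinsub}
-\Delta w\le\frac L{2\eps}\,1_{\Om_\eps}\,|\partial_1w|\qquad\mbox{a.e.\ on }\{w>0\}.
\end{equation}
Divide $\Om_\eps$ into $1/\eps$ squares of side $2\eps$. In at least $\mu/(2\eps)$ of them, $W=S$ on a fraction at least $\mu/2$ of the area. Apply (F3) about the centre of each such square, with $\rho=2\eps$ and $\Lambda\rho=L$. We obtain $W\ge\theta S$ on a subset of $\Gamma\times\{\eps\}$ of length at least $\mu$, and likewise on $\Gamma\times\{-\eps\}$.

Let $d:=1/(1+L)$ and $\eps\le d/2$. The function $W$ is nonnegative and superharmonic in the rectangle $(-3,3)\times(\eps,2+\eps)$ and in its mirror image. The Poisson kernel of this rectangle is bounded below, uniformly in $\eps$, for boundary points in $\Gamma\times\{\eps\}$ and interior points in $[-2,2]\times\{d\}$. Hence $W\ge\theta_1S$ on $[-2,2]\times\{\pm d\}$, with $\theta_1\in(0,1)$ depending only on $\mu$ and $L$.

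On $D:=(-2,2)\times(-d,d)$ put
\[
\beta:=2-x_1^2+x_2^2+2L\,g_\eps(x_2),\qquad z:=w-S+\tfrac14\theta_1S\beta.
\]
As $d^2+2Ld\le2$, we have $\beta\le4$ in $D$ and $\beta\le0$ for $x_1=\pm2$. Thus $z\le0$ on $\partial D$, and $w>0$ wherever $z>0$. Also $\Delta\beta\ge\frac L{2\eps}1_{\Om_\eps}|\partial_1\beta|$, so \eqref{thinsub} gives $-\Delta z\le\frac L{2\eps}|\nabla z|$ on $\{z>0\}$. By (F2), $z\le0$ in $D$. Since $\beta\ge1$ on $\Om_\eps$, we conclude that $w\le(1-\theta_1/4)S$ there.

This replaces \eqref{inner}. The estimate \eqref{outer} holds on $B_5$ with $C$ independent of $\eps$, because $G*\chi$ is uniformly bounded there. Hence $S\le C_0\tau$, and the same bound holds for $-w$.
\end{proof}

\begin{thm}\label{thm:strip}
Suppose (A4), and let $u_\eps$ be the potential of the unique solution of (Q) for the bar $\Om_\eps$. Every sequence $\eps\to0$ has a subsequence along which $u_\eps$ converges, uniformly on $B_5\times[0,T]$, to the potential of a solution of (Q$_0$).
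\end{thm}

\begin{proof}
By Theorem \ref{thm:uniq}, we can choose $\tau=\tau(\eps)\le\eps$ so that the discrete potential for $\Om_\eps$ is within $\eps$ of $u_\eps$ on $B_5\times[0,T]$. It is enough to work with these discrete potentials.

Each $G*j^n$ is an average over $x_2\in(-\eps,\eps)$ of single layer potentials with densities bounded by $J_1$. So these functions are uniformly H\"older continuous on $B_5$. By Lemma \ref{lem:thin}, a subsequence of the discrete potentials converges uniformly to a function $u$ with Lipschitz constant $C_0$ in time. As in Theorem \ref{thm:conv}, $u$ has the form \eqref{ustrip}, where $j(\cdot,t)$ is the weak$^\star$ limit of $\int j^n\,dx_2$ as $t_n\to t$. Moreover, $j$ is weakly$^\star$ continuous, $|j|\le J_1$, $\int_\Gamma j\,dx_1=I(t)$, and $c$ is Lipschitz. It remains to prove the last two relations in \eqref{lawstrip}.

For a.a.\ $(a,t_*)\in\Gamma\times(0,T)$ the following hold: $a$ is a Lebesgue point of $j(\cdot,t_*)$; the function $u(\cdot,0,t_*)\in H^1(\Gamma)$ is differentiable at $a$; and $u(a,0,\cdot)$ is differentiable at $t_*$. Fix such a point, and denote the values of $u$, $j$, $p$ and $e$ there by $u_*$, $j_*$, $p_*$ and $e_*$.

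From \eqref{ustrip}, at time $t_*$,
\[
u(x_1,x_2)-u(x_1,0)=-\frac{|x_2|}2\int_\R\frac{\log(1+s^{-2})}{2\pi}\;j(x_1-|x_2|s)\,ds,
\]
and the kernel has integral one. The integral on the right is bounded, and tends to $j_*$ as $x\to(a,0)$ nontangentially. Hence, uniformly on the square $D_\rho:=\{|x_1-a|<\rho,\ |x_2|<\rho\}$,
\begin{equation}\label{expand}
u(x,t_*)=u_*+p_*(x_1-a)-\tfrac12j_*|x_2|+o(\rho)\qquad\mbox{as }\rho\to0.
\end{equation}

Let $\sigma\in\{1,-1\}$, and suppose that $j_*>\sigma J(p_*)$. Choose $\delta>0$ such that $j_*-4\delta\ge\sigma J(p_*)+2L\delta$. For $\rho<1-|a|$ define
\[
\zeta_\eps:=u_*+p_*(x_1-a)-\tfrac12(j_*-4\delta)\,g_\eps(x_2)+\frac\delta\rho\bigl[(x_1-a)^2-x_2^2\bigr].
\]
Let $\zeta$ be the uniform limit of $\zeta_\eps$, obtained by replacing $g_\eps(x_2)$ by $|x_2|$. On $\overline{D_\rho}$, \eqref{expand} gives
\begin{equation}\label{touch}
u(\cdot,t_*)-\zeta\le-\delta|x_2|-\frac\delta\rho(x_1-a)^2+o(\rho).
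\end{equation}
In particular, the left-hand side is at most $-\delta\rho+o(\rho)$ on $\partial D_\rho$, while it vanishes at $(a,0)$.

Set $z^n:=u^n-\zeta_\eps$. This function is harmonic in $D_\rho$ away from the bar. In $D_\rho$ we have $|\partial_1\zeta_\eps-p_*|\le2\delta$. So, at a.a.\ points of $D_\rho\cap\Om_\eps$ where $j^n\le\sigma M^n$,
\begin{equation}\label{zn}
-\Delta z^n\le\frac{\sigma J(\partial_1u^n)-(j_*-4\delta)}{2\eps}\le\frac L{2\eps}\,|\partial_1z^n|.
\end{equation}

If $\sigma=1$, then $j^n\le\sigma M^n$ everywhere, and (F2) gives $z^n(a,0)\le\max_{\partial D_\rho}z^n$. Letting $\eps\to0$ with $t_n\to t_*$, we obtain $0\le-\delta\rho+o(\rho)$, which is false for small $\rho$. Hence $j_*\le J(p_*)$.

If $\sigma=-1$, then $j^n\le\sigma M^n$ wherever $z^n>z^{n-1}$, by \eqref{Qtau}. So \eqref{zn} and (F2) give
\[
\max_{\overline{D_\rho}}z^n\le\max\Bigl(\max_{\overline{D_\rho}}z^{n-1},\ \max_{\partial D_\rho}z^n\Bigr).
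\]
We iterate this over the time levels in $[t_*,t_*+s]$, where $s:=\delta\rho/C_0$, and let $\eps\to0$. By \eqref{touch} and the Lipschitz bound in time, $u-\zeta\le o(\rho)$ both on $\overline{D_\rho}\times\{t_*\}$ and on $\partial D_\rho\times[t_*,t_*+s]$. Therefore
\[
u(a,0,t_*+s)-u_*\le o(\rho)=o(s),
\]
which means that $e_*\ge0$. Thus $e_*<0$ implies $j_*\le-J(p_*)$.

Finally, apply both conclusions to $-u$, which corresponds to the data $-b$, $-I$ and $p\mapsto J(-p)$. This shows that $j_*\ge-J(p_*)$, and that $e_*>0$ implies $j_*\ge J(p_*)$. Hence \eqref{lawstrip} holds.
\end{proof}

\begin{rem}
We have not proved uniqueness for (Q$_0$). The proof of Theorem \ref{thm:uniq} relies on \eqref{flat}, and so on the continuity of the magnetic field, which is not available on a strip. Our arguments also do not cover thin films of general shape, or several cylinders with separately prescribed currents.
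\end{rem}

\begin{thebibliography}{99}
\bibitem{BP10} J.\,W. Barrett and L. Prigozhin, A quasi-variational inequality problem in superconductivity, \emph{Math. Models Methods Appl. Sci.} 20 (2010), 679--706.
\bibitem{BP13} J.\,W. Barrett and L. Prigozhin, A quasi-variational inequality problem arising in the modeling of growing sandpiles, \emph{ESAIM Math. Model. Numer. Anal.} 47 (2013), 1133--1165; arXiv:1203.1611.
\bibitem{BP14} J.\,W. Barrett and L. Prigozhin, Existence and approximation of a mixed formulation for thin film magnetization problems in superconductivity, \emph{Math. Models Methods Appl. Sci.} 24 (2014), 991--1015.
\bibitem{Bean} C.\,P. Bean, Magnetization of hard superconductors, \emph{Phys. Rev. Lett.} 8 (1962), 250--253.
\bibitem{Camp} A.\,M. Campbell, A new method of determining the critical state in superconductors, \emph{Supercond. Sci. Technol.} 20 (2007), 292--295.
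\bibitem{CD} L. Courte and P. Dondl, Viscosity solutions for doubly-nonlinear evolution equations, arXiv:2003.05751.
\bibitem{CDS} L. Courte, P. Dondl and U. Stefanelli, Pinning of interfaces by localized dry friction, arXiv:1909.04717.
\bibitem{EKS} C.\,M. Elliott, D. Kay and V. Styles, A finite element approximation of a variational inequality formulation of Bean's model for superconductivity, \emph{SIAM J. Numer. Anal.} 42 (2004), 1324--1341.
\bibitem{Ev} L.\,C. Evans, The perturbed test function method for viscosity solutions of nonlinear PDE, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 111 (1989), 359--375.
\bibitem{GT} D. Gilbarg and N.\,S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.
\bibitem{Gom} F. G\"om\"ory et al., Magnetic flux penetration and AC loss in a composite superconducting wire with ferromagnetic parts, arXiv:0808.1790.
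\bibitem{KHS} Y.\,B. Kim, C.\,F. Hempstead and A.\,R. Strnad, Critical persistent currents in hard superconductors, \emph{Phys. Rev. Lett.} 9 (1962), 306--309.
\bibitem{MC} J. McDonald and J.\,R. Clem, Theory of flux penetration into thin films with field-dependent critical current, \emph{Phys. Rev. B} 53 (1996), 8643--8650.
\bibitem{MRS} F. Miranda, J.\,F. Rodrigues and L. Santos, Evolutionary quasi-variational and variational inequalities with constraints on the derivatives, \emph{Adv. Nonlinear Anal.} 9 (2020), 250--277.
\bibitem{P96} L. Prigozhin, On the Bean critical-state model in superconductivity, \emph{European J. Appl. Math.} 7 (1996), 237--247.
\bibitem{P97} L. Prigozhin, Analysis of critical-state problems in type-II superconductivity, \emph{IEEE Trans. Appl. Supercond.} 7 (1997), 3866--3873.
\bibitem{RS00} J.\,F. Rodrigues and L. Santos, A parabolic quasi-variational inequality arising in a superconductivity model, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 29 (2000), 153--169.
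\bibitem{RS19} J.\,F. Rodrigues and L. Santos, Variational and quasi-variational inequalities with gradient type constraints, arXiv:1809.02059.
\bibitem{Tso} K. Tso, On an Aleksandrov--Bakel'man type maximum principle for second-order parabolic equations, \emph{Comm. Partial Differential Equations} 10 (1985), 543--553.
\bibitem{Y} I. Yousept, Maxwell quasi-variational inequalities in superconductivity, \emph{ESAIM Math. Model. Numer. Anal.} 55 (2021), 1545--1568.
\end{thebibliography}

\end{document}
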